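\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ml}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title[Correlation spectrum and transversality]{Correlation spectrum of smooth flows:\\ the role of transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axiom A flows satisfying the strong transversality condition are known to have a discrete correlation spectrum. We show that transversality can be dropped on surfaces, and that it cannot be dropped in any higher dimension, even for gradient flows. We also prove that a flow without equilibria has a discrete correlation spectrum, together with all $\ml{C}^1$-nearby smooth flows, if and only if it is structurally stable.
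\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth ($\ml{C}^\infty$) closed oriented manifold of dimension $n$, and let $\varphi^t$ be the flow of a smooth vector field $V$. The way in which this flow transports differential forms is recorded by the \emph{correlation functions}
\begin{equation}
\boxed{C_{\psi_1,\psi_2}(t):=\int_M\varphi^{-t*}(\psi_1)\wedge\psi_2,\qquad \psi_1\in\Omega^k(M),\ \psi_2\in\Omega^{n-k}(M),}
\end{equation}
and by their Laplace transforms, defined for $\re z$ large by
\begin{equation}
\boxed{\hat C_{\psi_1,\psi_2}(z):=\int_0^{+\infty}e^{-tz}C_{\psi_1,\psi_2}(t)\,dt.}
\end{equation}
When these functions continue meromorphically, their poles form the \textbf{correlation spectrum} of the flow. They are also called Pollicott--Ruelle resonances.

Pollicott~\cite{Po} and Ruelle~\cite{Ru} obtained a continuation to a strip for Gibbs measures on a basic set. For Anosov flows, anisotropic spaces give a continuation to the whole plane~\cite{BL,GLP,FS,DZ}. Dyatlov and Guillarmou~\cite{DG} proved the same for forms supported near one basic set of an Axiom A flow. With no restriction on the supports, the problem was solved by Dang and Rivi\`ere, first for a class of gradient flows~\cite{DR0} and then for all $\ml{C}^1$-linearizable Morse--Smale flows~\cite[Th.~2.1 and 2.2]{DR1}. Meddane~\cite{Me} removed the linearization hypothesis and covered every Axiom A flow with the strong transversality condition. Jin and Tao~\cite{JT} then identified the resonances of such a flow with those of its basic sets, and recovered the explicit list of~\cite{DR2} in the Morse--Smale case.

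\textbf{Are hyperbolicity and transversality needed?} These are the two hypotheses that remain in Meddane's theorem. Transversality keeps the conormals of the stable manifolds away from those of the unstable manifolds, and the constructions of~\cite{DR1,Me} rest on this fact. It is not clear from these constructions whether the conclusion itself depends on it.

This article gives three answers. On surfaces, transversality is unnecessary. In every dimension $n\geq3$ it cannot be omitted. Finally, among flows without equilibria, no $\ml{C}^1$-open class larger than Meddane's has the meromorphic continuation property. No hyperbolicity is assumed in this last statement: it is deduced from the continuation.

\section{Statement of the main results}

We fix an auxiliary Riemannian metric on $M$. A \emph{critical element} of $V$ is an equilibrium or a closed orbit.

\subsection{Discrete correlation spectrum}
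A family $B(z)$ of bilinear forms on $\Omega^k(M)\times\Omega^{n-k}(M)$ is \emph{finitely meromorphic} if the following holds near each $z_0$. For some integers $m$ and $r$, the family $(z-z_0)^mB(z)$ is holomorphic with values in the forms bounded for the $\ml{C}^r$ norms, and the coefficients of the polar part of $B$ have finite rank.

\begin{defi}
The field $V$ has a \textbf{discrete correlation spectrum} if, for every $k$, $\hat C$ extends to $\IC$ as a finitely meromorphic family. It has \textbf{meromorphic correlations} if $\hat C_{\psi_1,\psi_2}$ extends meromorphically to $\IC$ for each $\psi_1\in\Omega^n(M)$ and $\psi_2\in\Omega^0(M)$.
\end{defi}

The first property contains the conclusions of~\cite[Th.~2.1 and 2.2]{DR1}. Indeed, write $R(z)=\int_0^\infty e^{-tz}\varphi^{-t*}dt$, and let $\pi$ be its residue at a pole $z_0$ of order $m$. The identity $(\ml{L}_V+z)R(z)=\mathrm{Id}$ shows that the coefficient of $(z-z_0)^{-l}$ is $(-1)^{l-1}(\ml{L}_V+z_0)^{l-1}\pi$, and that $(\ml{L}_V+z_0)^m\pi=0$.

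The second property is weaker, and it is the only one used in our converse statements. Reversing time exchanges the degrees $n$ and $0$, so these statements also hold with $\psi_1$ of degree $0$.

\subsection{Removing transversality}

\framed{\begin{theo}[Surfaces]\label{t:surface}
Let $n=2$. Suppose that $V$ has finitely many critical elements, all hyperbolic.
\begin{enumerate}
\item If every $\alpha$- and $\omega$-limit set is a critical element, then $V$ has a discrete correlation spectrum.
\item Conversely, if $M=\mathbb{S}^2$ and $V$ has meromorphic correlations, then every $\alpha$- and $\omega$-limit set is a critical element.
\end{enumerate}
\end{theo}}

Saddle connections are allowed in any number, and no linearization is assumed. For instance, part (1) applies to the gradient flow of any Morse function for any metric. The connections create resonances that belong to no critical element: see Remark~\ref{r:new}. The restriction on the dimension is sharp.

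\framed{\begin{theo}[Higher dimensions]\label{t:counter}
If $n\geq3$, then $M$ carries a Morse function and a smooth metric whose gradient flow does not have meromorphic correlations.
\end{theo}}

\subsection{The largest open class}

\framed{\begin{theo}[Characterization]\label{t:main}
Let $V$ be a smooth vector field without equilibria, in any dimension. The following are equivalent.
\begin{enumerate}
\item Every smooth field in some $\ml{C}^1$-neighborhood of $V$ has a discrete correlation spectrum.
\item Every smooth field in some $\ml{C}^1$-neighborhood of $V$ has meromorphic correlations.
\item $V$ satisfies Axiom A and the strong transversality condition, that is, $V$ is $\ml{C}^1$ structurally stable.
\end{enumerate}
\end{theo}}

The implication $(3)\Rightarrow(1)$ is Meddane's theorem, and the new part is $(2)\Rightarrow(3)$. It rests on the next result, in which equilibria are allowed.

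\begin{theo}\label{t:necessary}
Let $\ml{U}$ be an open set of $\ml{C}^1$ vector fields in which every smooth field has meromorphic correlations. Then:
\begin{enumerate}
\item every critical element of every field in $\ml{U}$ is hyperbolic;
\item if $p\neq q$ are closed orbits of a smooth field in $\ml{U}$, then $W^u(p)$ and $W^s(q)$ are transverse.
\end{enumerate}
\end{theo}

The neighborhood in Theorem~\ref{t:main} is needed, since periodic flows have meromorphic correlations. The hypothesis on equilibria is needed too. On a surface, the flows whose chain recurrent set is a finite union of hyperbolic critical elements form a $\ml{C}^1$-open set. Theorem~\ref{t:surface} applies to all the smooth ones, including those with a saddle connection.

For flows with equilibria in dimension $n\geq3$, we only obtain the necessary conditions of Theorem~\ref{t:necessary}. We do not know whether structurally stable flows are dense in every such set $\ml{U}$.

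\subsection{About the proofs}
The first part of Theorem~\ref{t:surface} is proved without anisotropic spaces. We write $\hat C$ as a finite sum of integrals over short transversals. The integrands have expansions in powers of the transverse coordinate, with exponents that are affine in $z$. For transition maps near a saddle, such expansions go back to Dulac~\cite{Du}.

The converse statements come from a geometric consequence of meromorphic continuation: a long orbit segment can be shortened by any fixed proportion while its ends move by an exponentially small amount. The proof is a variant of Ostrowski's argument for power series with gaps~\cite[Ch.~11]{Re}.

A shortcut might pass through a distant part of $M$ about which nothing is known, and this is the main difficulty. We exclude it by slowing the flow down outside a given region, and by continuing analytically in the amount of slowing. This uses theorems of Hadamard and Rothstein.

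It then remains to destroy local shortcuts by $\ml{C}^1$ perturbations. Here we follow the scheme used for shadowing properties in~\cite{Sa,PT}. The obstruction that we find at a tangency is arithmetic, and it involves Palis's modulus of stability~\cite{Pa}.

\subsection{Organization of the article}
Section~\ref{s:review} recalls the dynamical results that we need. Sections~\ref{s:saddle} and~\ref{s:surface} prove the first part of Theorem~\ref{t:surface}, and section~\ref{s:counter} proves Theorem~\ref{t:counter}. Shortcuts are constructed in section~\ref{s:shortcuts} and applied in section~\ref{s:converse}. The appendix contains two facts from complex analysis.

\section{Review on hyperbolic flows}\label{s:review}

\subsection{Axiom A and stability}
We refer to~\cite{PdM,Me} for the basic notions. A flow satisfies \emph{Axiom A} if its nonwandering set is hyperbolic and is the disjoint union of finitely many equilibria and the closure of the closed orbits. This set then splits into finitely many basic sets. The \emph{strong transversality condition} asks that the weak stable and weak unstable manifolds of any two nonwandering points be transverse. We use three known theorems.

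\begin{theo}[Meddane~\cite{Me}]\label{t:meddane}
A smooth Axiom A flow with the strong transversality condition has a discrete correlation spectrum.
\end{theo}

\begin{theo}[Robinson, Wen, Hayashi~\cite{Rob,Wen,Hay}]\label{t:stability}
A flow is $\ml{C}^1$ structurally stable if and only if it satisfies Axiom A and the strong transversality condition. In particular, these two conditions together define a $\ml{C}^1$-open set.
\end{theo}

\begin{theo}[Gan--Wen~\cite{GW}]\label{t:ganwen}
Suppose that $V$ has no equilibrium, and that all closed orbits of all $\ml{C}^1$ fields in a neighborhood of $V$ are hyperbolic. Then $V$ satisfies Axiom A and has no cycles.
\end{theo}

\subsection{Two perturbation lemmas}
Both lemmas are standard, the first being a form of Franks' lemma~\cite{Fr}. We recall the proofs because our perturbations have to be smooth.

Let $Y$ be smooth, and consider a flow box with coordinates $(y,\theta)\in\Sigma\times[0,\tau]$ in which $Y=\partial_\theta$. Let $g$ be a smooth, compactly supported diffeomorphism of $\Sigma$ that is $\ml{C}^1$-close to the identity. Suspend the isotopy $\mathrm{id}+\beta(\theta)(g-\mathrm{id})$, where $\beta$ increases from $0$ to $1$ and is constant near both ends. This gives a smooth field $Y'$, equal to $Y$ outside the box, whose transition map across the box is $g$. Moreover
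\begin{equation}\label{e:suspension}
\|Y'-Y\|_{\ml{C}^1}\leq C\|g-\mathrm{id}\|_{\ml{C}^1}+C'\|g-\mathrm{id}\|_{\ml{C}^0},
\end{equation}
where $C$ depends only on $\tau$ and on $\ml{C}^1$ bounds for the chart and its inverse.

\begin{lemm}\label{l:franks}
Let $P$ be the germ of a transition or return map of a smooth field $Y$. Let $P'$ be a smooth germ with the same value at the base point and a nearby derivative. For every $\eps>0$, $P'$ is the corresponding germ of a smooth field $Y'$ which equals $Y$ outside an arbitrarily thin flow box and satisfies $\|Y'-Y\|_{\ml{C}^1}\leq C\|dP'-dP\|+\eps$. The constant $C$ is locally uniform in $Y$ for the $\ml{C}^1$ topology.
\end{lemm}

\begin{proof}
Cut off $P^{-1}\circ P'-\mathrm{id}$ at a small scale and use~\eqref{e:suspension}.
\end{proof}

\begin{lemm}\label{l:tangency}
Let $A,B\subset\Sigma$ be discs with a nontransverse intersection at the center of a flow box of $V$. Let $V_j\to V$ in $\ml{C}^1$ be smooth fields, equal to $V$ on the box, with hyperbolic closed orbits $p_j,q_j$. Suppose that open pieces $A_j$ of $W^u(p_j)\cap\Sigma$ and $B_j$ of $W^s(q_j)\cap\Sigma$ converge in $\ml{C}^1$ to $A$ and $B$. Suppose also that the backward orbits of $A_j$ and the forward orbits of $B_j$ do not come back to the box.

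Then, for $j$ large, a smooth perturbation of $V_j$ inside the box makes $W^u(p_j)$ and $W^s(q_j)$ nontransverse. This perturbation tends to $0$ in $\ml{C}^1$.
\end{lemm}

\begin{proof}
Choose $a_j\in A_j$ and $b_j\in B_j$ tending to the center. Choose linear maps $L_j,L_j'\to\mathrm{Id}$ with $L_j(T_{a_j}A_j)=TA$ and $L_j'(TB)=T_{b_j}B_j$, where $TA$ and $TB$ are taken at the center. The affine map $y\mapsto b_j+L_j'L_j(y-a_j)$ sends $A_j$ to a disc that is not transverse to $B_j$ at $b_j$. Cut it off at a fixed scale and use~\eqref{e:suspension}.
\end{proof}

\section{Expansions near a saddle}\label{s:saddle}

In this section and the next, $n=2$.

\subsection{A class of functions}\label{ss:class}
Let $\ml{A}$ be the space of continuous functions $f(z,s)$, defined for $z\in\IC$ and $s\geq s_0$ and entire in $z$, with the following property. For all $\rho,N>0$, there are a polynomial $Q\neq0$ and a finite sum
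\begin{equation}\label{e:class}
g(z,s)=\sum_ic_i(z)\,s^{j_i}e^{-(\alpha_iz+\beta_i)s},\qquad \alpha_i,\beta_i\in\IR,\quad j_i\in\IN,
\end{equation}
with $c_i$ meromorphic near the disc $|z|\leq\rho$, such that $Q(z)(f-g)=O(e^{-Ns})$ uniformly on that disc. By the maximum principle, $f=O(e^{Cs})$ on each disc. It follows that $\ml{A}$ is an algebra. When $f$ depends linearly on a test form, we require that $Q$, the exponents and the polar orders be independent of the form, and that the $c_i$ and the error be bounded in terms of one of its $\ml{C}^r$ norms.

Let $\ml{A}_0$ consist of the elements of $\ml{A}$ that do not depend on $z$. A \emph{Dulac function of slope} $\nu\geq0$ is a function $S(s)=\nu s+c+g(s)$ with $g\in\ml{A}_0$ real and exponentially small. Taylor's formula gives the following rules.
\begin{itemize}
\item A smooth real function of finitely many exponentially small real elements of $\ml{A}_0$ is a Dulac function of slope $0$.
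\item If $S$ is a Dulac function, then $e^{-zS}\in\ml{A}$.
\item If $S$ has positive slope, then composition with $S$ preserves $\ml{A}$ and the class of Dulac functions.
\end{itemize}

Let $f\in\ml{A}$, and let $z$ be real and outside a discrete set. Up to $o(1)$ as $\sigma\to\infty$, the integral $\int_{s_0}^\sigma f\,ds$ is a constant plus a combination of functions $\sigma^je^{\gamma\sigma}$ with $\gamma\geq0$ and $(j,\gamma)\neq(0,0)$. We call this constant the \emph{finite part} and denote it by $\mathrm{fp}\!\int f\,ds$. It is linear in $f$, and it equals the integral whenever the latter converges. It \emph{extends meromorphically to} $\IC$. Indeed, on $|z|<\rho$ it is the sum of $\int(f-g)\,ds$ and of the finite parts of the terms of~\eqref{e:class}, which are explicit meromorphic functions.

\subsection{Normal form}
By Chen's theorem~\cite{Ch}, two smooth germs with a hyperbolic zero are smoothly conjugate as soon as they are formally conjugate. Combining this with the Poincar\'e--Dulac normal form and Borel's lemma, we find smooth coordinates near a saddle in which
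\[V=-a(u)\,x\partial_x+b(u)\,y\partial_y,\qquad u=x^{l_1}y^{l_2},\qquad a_0:=a(0)>0,\quad b_0:=b(0)>0.\]
Here $l_1,l_2\geq1$, and either $l_1a_0=l_2b_0$, or $a$ and $b$ are constant. Set $\varphi_0^t(x,y)=(e^{-a_0t}x,e^{b_0t}y)$.

In the first case, $\dot u=u^2c(u)$ with $c$ smooth. Hence $u(t)/u(0)$ is a smooth function of $(u(0),u(0)t)$. Integrating the equations for $x$ and $y$, we obtain for $u$ and $ut$ small
\begin{equation}\label{e:flow}
\varphi^t=h_t\circ\varphi_0^t,\qquad h_t(x,y)=\big(x\,\xi(u,ut),\ y\,\eta(u,ut)\big),
\end{equation}
where $\xi,\eta$ are smooth and $\xi(u,0)=\eta(u,0)=1$. Note that $\varphi_0^t$ preserves $u$. In the second case, \eqref{e:flow} holds with $\xi=\eta=1$.

We work in a small \emph{box} $B=\{|x|,|y|\leq\delta\}$. Orbits enter through the faces $|x|=\delta$ and exit through the faces $|y|=\delta$. If the orbit of a point stays in $B$ between times $0$ and $t$, for $\varphi$ or for $\varphi_0$, then at this point
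\begin{equation}\label{e:usmall}
|u|\leq\delta^{l_1+l_2}e^{-c|t|}
\end{equation}
for a constant $c>0$. In particular $ut$ is small, and~\eqref{e:flow} applies.

\begin{lemm}\label{l:dulac}
Consider the orbit entering $B$ at $(\pm\delta,w)$, with $w=\pm e^{-s}$, and leaving at $(D,\pm\delta)$ after a time $T$. Then $T$ and $-\log|D|$ are Dulac functions of slopes $1/b_0$ and $a_0/b_0$. The entries of $d\varphi^T$ at the entrance point belong to $\ml{A}_0$.
\end{lemm}

\begin{proof}
We have $T=O(s)$, and~\eqref{e:flow} gives $b_0T=s+\log\delta-\log\eta(u,uT)$. Each substitution of this equation into itself improves the error by a factor $O(u)$. This gives the expansion of $T$. The other assertions follow from $|D|=\delta e^{-a_0T}\xi(u,uT)$ and from the differential of~\eqref{e:flow}.
\end{proof}

\subsection{Transport of forms}
Let $\psi$ be a form supported in the interior of $B$. At a point of $B$, let $\varphi_B^{t*}\psi$ equal $\varphi^{t*}\psi$ if the orbit stays in $B$ between times $0$ and $t$, and $0$ otherwise.

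\begin{lemm}\label{l:linear}
For every $A>0$, there are an integer $r$ and finitely many differential operators $D_j$ such that, on $B$ and for all $t\in\IR$,
\[\varphi_B^{t*}\psi=\sum_jt^j\,\varphi_0^{t*}(D_j\psi)+O\big(\|\psi\|_{\ml{C}^r}|u|^Ae^{-A|t|}\big).\]
\end{lemm}

\begin{proof}
The left side and the sum vanish unless~\eqref{e:usmall} holds. In that region, $\varphi_B^{t*}\psi=\varphi_0^{t*}h_t^*\psi$. The components of $h_t^*\psi$ are polynomials in $t$ of degree at most $2$, whose coefficients are smooth functions of $(x,y,\theta)$ evaluated at $\theta=ut$. Expand them to order $r$ at $\theta=0$, where the map in~\eqref{e:flow} is the identity. This produces the operators $D_j$ and an error $O((1+t^2)|ut|^r\|\psi\|_{\ml{C}^r})$. Applying $\varphi_0^{t*}$ costs a factor $e^{C|t|}$, with $C$ independent of $r$. By~\eqref{e:usmall}, it suffices to take $r$ large.
\end{proof}

\begin{lemm}\label{l:F}
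For $w=\pm e^{-s}$, the components of
\[F(z,w)=\int_0^\infty e^{-zt}(\varphi_B^{-t*}\psi)(w,\pm\delta)\,dt\]
belong to $\ml{A}$, and one can take $Q=1$ in their expansions. The same holds for $\varphi_B^{t*}\psi$ on an entrance face.
\end{lemm}

\begin{proof}
By symmetry, we treat the point $(w,\delta)$ with $w>0$. For $A$ large, the error in Lemma~\ref{l:linear} contributes $O(w^N)$ on $|z|\leq\rho$. The factors $t^j$ amount to derivatives in $z$, and the action of $\varphi_0^t$ on $dx$ and $dy$ shifts $z$. It is therefore enough to expand, on every disc,
\[\int_0^\infty e^{-zt}g(we^{a_0t},\delta e^{-b_0t})\,dt,\]
where $g$ is a smooth function supported in $B$. Write $g=\sum_{l<L}y^lg_l(x)+y^L\tilde g(x,y)$ with $Lb_0>Na_0+\rho+1$.

In the last term, expand $\tilde g$ to order $N$ at $x=0$. All the resulting integrals converge. We get a polynomial in $w$ with holomorphic coefficients, plus $O(w^N)$.

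The term of index $l$ equals
\[\frac{\delta^l}{a_0}\,w^\gamma\int_w^\delta x^{-\gamma-1}g_l(x)\,dx,\qquad\gamma=\frac{z+lb_0}{a_0}.\]
Write $g_l$ as a polynomial plus $x^{N'}g^\sharp(x)$, where $N'>N$ and $N'>\re\gamma+1$ on the disc. Integrate the polynomial explicitly, and use $\int_w^\delta=\int_0^\delta-\int_0^w$ for the rest. The result is a combination of $w^\gamma$ and of integer powers of $w$ with meromorphic coefficients, plus a holomorphic term $O(w^{N'})$.
\end{proof}

\section{Proof of the first part of Theorem~\ref{t:surface}}\label{s:surface}

On a surface, a hyperbolic critical element is a saddle equilibrium, a sink or a source. Sinks and sources may be closed orbits.

\subsection{Sinks and sources}
Let $\Lambda$ be a source, and let $O$ be a small backward invariant neighborhood of $\Lambda$. We claim that $\psi\mapsto R(z)\psi|_O$ extends to $\IC$ as a meromorphic family of operators into smooth forms, with polar parts of finite rank.

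The operator $\ml{L}_V$ acts on jets of order $N$ along $\Lambda$. If $\Lambda$ is a point, these jets form a finite dimensional space. If $\Lambda$ is a closed orbit, they are the sections of a vector bundle over a circle, on which $\ml{L}_V$ is an elliptic operator of order one. In both cases, $(\ml{L}_V+z)^{-1}$ is meromorphic on jets, with polar parts of finite rank. Extending jets linearly, we obtain smooth forms $v(z)$ such that $\psi'(z)=\psi-(\ml{L}_V+z)v(z)$ vanishes to order $N$ on $\Lambda$.

Backward orbits in $O$ approach $\Lambda$ exponentially fast. Hence
\[\|\varphi^{-t*}\psi'\|_{\ml{C}^r(O)}\leq Ce^{(C_r-c(N-r))t}\|\psi'\|_{\ml{C}^N}.\]
The formula $R(z)\psi=v(z)+R(z)\psi'(z)$ thus continues $R(z)\psi$ in $\ml{C}^r(O)$ to the half-plane $\re z>C_r-c(N-r)$. Since $N$ and $r$ are arbitrary, the claim follows.

Let $\chi$ be supported in these neighborhoods and equal to $1$ near the sources. Set $v_1(z)=\chi R(z)\psi_1$. Then
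\[R(z)\psi_1=v_1(z)+R(z)\big(\psi_1-(\ml{L}_V+z)v_1(z)\big),\]
and the form in parentheses vanishes on a fixed neighborhood of the sources. We argue in the same way with $\psi_2$ and the reversed flow. Composition preserves meromorphic families with polar parts of finite rank. We may therefore assume that $\psi_1$ vanishes near the sources and that $\psi_2$ vanishes near the sinks.

By a partition of unity, it is now enough to treat forms supported in sufficiently small neighborhoods $O_1,O_2$ of two points $p_1,p_2$, where $p_1$ is not on a source and $p_2$ is not on a sink. If $p_1$ is on a sink or $p_2$ is on a source, the correlation vanishes for small $O_1,O_2$. So we may assume that each $p_i$ is a saddle or a noncritical point.

\subsection{Chains of separatrices}
Let $B_i$ be a box around $p_i$: a flow box if $p_i$ is noncritical, and the box of section~\ref{s:saddle} otherwise. We take $B_1=B_2$ if $p_1=p_2$, and disjoint boxes if not. Each entrance or exit face has a \emph{center}, lying on the orbit of $p_i$ or on a separatrix of $p_i$. We parametrize the face by a coordinate $w$ that vanishes at the center.

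Fix an exit face of $B_1$ and a side of its center. Follow the orbit of the center. Each time it converges to a saddle, continue along the unstable separatrix taken by nearby orbits on the chosen side. We call the result a \emph{chain}.

\begin{lemm}
Every chain is finite and ends in a sink.
\end{lemm}

\begin{proof}
By hypothesis, each orbit of the chain converges to a saddle or to a sink. An infinite chain would use some saddle connection twice with the same side. This would give an increasing return map $P$ on a half-transversal $(0,\eps)$, with $P(0^+)=0$. Its fixed points cannot accumulate at $0$, as there are finitely many closed orbits. So $P-\mathrm{id}$ has a constant sign near $0$, and the iterates of $P$ or of $P^{-1}$ tend to $0$. Some limit set then contains the connection, which is excluded.
\end{proof}

There are at most four chains. Choose short intervals around the centers of the entrance faces of $B_2$ which the chains meet only at these centers. Take $O_2$ so small that orbits reaching $O_2$ from outside $B_2$ come in through these intervals.

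For $\eps$ small, an orbit leaving $B_1$ with $0<|w|<\eps$ follows its chain and ends in the sink. It crosses the chosen intervals once for each passage of the chain through one of their centers. Take $O_1$ so small that orbits from $O_1$ leave $B_1$ with $|w|<\eps$.

Fix one of these finitely many crossings. It takes place at a point $D(w)$, after a time $T(w)$. The map $D$ is a composition of smooth transitions and of passages near saddles. By Lemma~\ref{l:dulac} and paragraph~\ref{ss:class}, $T$ is a Dulac function of $s=-\log|w|$, and $-\log|D|$ is a Dulac function of positive slope. The entries of $d\varphi^{T(w)}$ belong to $\ml{A}_0$.

\subsection{Conclusion}
We have $C_{\psi_1,\psi_2}(t)=\int_M\psi_1\wedge\varphi^{t*}\psi_2$. We split this integral according to the orbit segment that joins $O_1$ to $O_2$.

\emph{Segments that stay in $B_1=B_2$.} In a flow box their lengths are bounded, and their contribution to $\hat C$ is entire. Near a saddle, Lemma~\ref{l:linear} reduces their contribution, up to $O(e^{-At})$, to finitely many terms $t^je^{\beta t}$ times
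\[\int g_1(x,y)\,g_2(e^{-a_0t}x,e^{b_0t}y)\,dx\,dy=e^{-b_0t}\int g_1(x,e^{-b_0t}y)\,g_2(e^{-a_0t}x,y)\,dx\,dy.\]
Expand $g_1$ in its second variable and $g_2$ in its first. We obtain exponentials whose coefficients have finite rank, and an error $O(e^{-At})$. As $A$ is arbitrary, the Laplace transform is finitely meromorphic.

\emph{Segments that leave $B_1$.} Such a segment is determined by its first exit point $w$ from $B_1$, the crossing at which it last enters $B_2$, and the times $t_1$ and $t_2$ spent before the exit and after that crossing. Its length is $t_1+T(w)+t_2$. The segments with $w=0$ are negligible.

Let $F_1(z,w)$ be the integral of $e^{-zt_1}\varphi^{-t_1*}\psi_1$ along the backward orbit of $w$ in $B_1$. Let $F_2$ be the corresponding forward integral of $\psi_2$ in $B_2$. For $\re z$ large, each crossing contributes
\begin{equation}\label{e:crossing}
\pm\int_{0<\pm w<\eps}e^{-zT(w)}\Big[F_1(z,w)\wedge\big(d\varphi^{T(w)}\big)^*F_2(z,D(w))\Big](V,\partial_w)\,dw.
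\end{equation}
The components of $F_1$ and $F_2$ belong to $\ml{A}$, with $Q=1$. This is Lemma~\ref{l:F} near a saddle, and Taylor's formula in a flow box.

Hence~\eqref{e:crossing} is a finite sum of integrals $\int_{s_0}^\infty fH\,ds$, where $f$ is a component of $F_1$, and $H\in\ml{A}$ depends linearly on $\psi_2$. Fix $\rho$. On the disc $|z|\leq\rho$ we have $H=O(e^{Cs})$. Let $g$ be an expansion~\eqref{e:class} of $f$ with $N>C$. Then
\[\mathrm{fp}\!\int fH\,ds=\sum_ic_i(z)\ \mathrm{fp}\!\int s^{j_i}e^{-(\alpha_iz+\beta_i)s}H\,ds+\int(f-g)H\,ds.\]
The last integral is holomorphic on the disc. Each other term is the product of a meromorphic linear form in $\psi_1$ and a meromorphic linear form in $\psi_2$. The sum is therefore finitely meromorphic on $|z|<\rho$. For real large $z$, the finite parts give back~\eqref{e:crossing}. Since $\rho$ is arbitrary, part (1) of Theorem~\ref{t:surface} is proved.\qed

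\begin{rema}[New resonances]\label{r:new}
Consider a gradient flow with exactly one saddle connection, going from a saddle with eigenvalues $-a,b$ to a saddle with eigenvalues $-a',b'$. Take $p_1$ on a stable separatrix of the first and $p_2$ on an unstable separatrix of the second. Take $\psi_1\geq0$ of degree $2$ and $\psi_2\geq0$ of degree $0$, positive at these points.

There is a single crossing, and $T$ has slope $\frac1b+\frac{a}{bb'}$. The leading term of~\eqref{e:crossing} gives a pole at
\[z=-\frac{bb'}{a+b'}.\]
If all eigenvalues at all critical points are $\pm1$, this pole is $-1/2$, whereas the resonances of the individual critical points are integers. So the description of the spectrum in~\cite{DR2,JT} does require transversality.
\end{rema}

\section{Proof of Theorem~\ref{t:counter}}\label{s:counter}

\subsection{Construction of the flow}
Start from a Morse function and a regular level $\Sigma$. Choose two disjoint discs in one component of $\Sigma$. Create a pair of critical points of indices $0,1$ just below the first disc, and a pair of indices $2,3$ just above the second. The new function $f$ has consecutive critical points $q$ and $p$, of indices $1$ and $2$, on either side of $\Sigma$.

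Choose a gradient-like field $V$ for $-f$ which, in Morse charts at $p$ and at $q$, equals
\[-2x\cdot\partial_x+y\cdot\partial_y\ \ \text{on }\IR^{n-2}\times\IR^2,\qquad -x'\cdot\partial_{x'}+2y'\partial_{y'}\ \ \text{on }\IR^{n-1}\times\IR.\]
We choose it so that the circle $W^u(p)\cap\Sigma$ and the sphere $W^s(q)\cap\Sigma$ lie in the two disjoint discs. Fix boxes of size $\delta$ in the two charts. For an orbit crossing $\Sigma$ near the sphere, let $v$ be the value of $y'$ when it enters the box at $q$. This is a defining function of the sphere in $\Sigma$.

By modifying $V$ near $\Sigma$, we can move the circle by any isotopy of $\Sigma$~\cite[Lemma~4.7]{Mi}. Push an arc of the circle until it touches the sphere at exactly one point. Do it so that, along the circle near this point,
\[v=h(u):=-e^{-1/\sqrt{|u|}}.\]
Here $u$ is the angle in the $y$-plane, and we replace $y'$ by $-y'$ if necessary. The resulting field is still gradient-like, so it is the gradient of $-f$ for some smooth metric.

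On the exit face $|y|=\delta$ of the box at $p$, with coordinates $(u,X)$, the function $v(u,X)$ is a submersion near the origin and $v(u,0)=h(u)$. As $h'(0)=0$, a rotation in $x$ makes $dv(0,0)$ a positive multiple of $dX_1$.

\subsection{A singularity which is not a pole}
Let $\psi_1\geq0$ be an $n$-form concentrated near the point $x=(\delta/2,0,\dots,0)$, $y=0$. Let $\psi_2\geq0$ be a function concentrated near the point $x'=0$, $y'=\delta/2$. We take both to be positive at these points.

Write the points of $\supp\psi_1$ as $(x,\delta e^{-\tau}(\cos u,\sin u))$. The volume is then comparable to $e^{-2\tau}dx\,du\,d\tau$. Such a point leaves the box at time $\tau$, with $X=e^{-2\tau}x$. If the supports are small, its orbit can reach $\supp\psi_2$ only when $u$ is small and $v>0$. It then does so at times $\tau+\frac12\log(1/v)+O(1)$. For $\tau$ large, the integral of $\psi_2$ along the orbit is bounded above and below by positive constants. Moreover
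\[v-h(u)\asymp e^{-2\tau},\qquad\partial_{x_1}v\asymp e^{-2\tau}.\]

Let $0\leq\lambda<2$. The integral of $v^{-\lambda/2}$ over the points $x$ with $v>0$ is $O(e^{\lambda\tau})$. It vanishes unless $|h(u)|\leq Ce^{-2\tau}$, and it is at least $ce^{\lambda\tau}$ when $|h(u)|\leq ce^{-2\tau}$. Each of these two conditions defines a set of angles of measure $\asymp\tau^{-2}$. Therefore
\[\int_0^\infty e^{\lambda t}C_{\psi_1,\psi_2}(t)\,dt<\infty\iff\int_1^\infty e^{(2\lambda-2)\tau}\,\frac{d\tau}{\tau^2}<\infty\iff\lambda\leq1.\]
By Landau's theorem~\cite[Ch.~II, \S5]{Wi}, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. So $-1$ is a singular point of $\hat C_{\psi_1,\psi_2}$. It is not a pole, because $\hat C_{\psi_1,\psi_2}(z)$ stays bounded as $z$ decreases to $-1$.\qed

\section{Shortening orbits}\label{s:shortcuts}

\begin{defi}
Let $K\subset U\subset M$, with $K$ compact and $U$ open. The flow \textbf{has shortcuts in} $(K,U)$ if, for all $0<\alpha<\beta<1$, there are $c,t_0>0$ with the following property. For every orbit segment $\varphi^{[0,t]}(x)\subset K$ with $t\geq t_0$, there is a segment $\varphi^{[0,t']}(x')\subset U$ such that
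\[\alpha t\leq t'\leq\beta t,\qquad d(x,x')\leq e^{-ct},\qquad d(\varphi^t(x),\varphi^{t'}(x'))\leq e^{-ct}.\]
\end{defi}

This property is invariant under time reversal.

\framed{\begin{theo}[Shortcuts]\label{t:shortcuts}
\begin{enumerate}
\item If $V$ has meromorphic correlations, then it has shortcuts in $(M,M)$.
\item Suppose that, for every smooth $h\geq0$, the field $V/(1+\eta h)$ has meromorphic correlations for all small $\eta>0$. Then $V$ has shortcuts in every pair $(K,U)$ such that $V$ does not vanish on $\partial U$.
\end{enumerate}
\end{theo}}

From now on, $\psi_1$ and $\psi_2$ are functions, and $\psi_1$ is identified with the $n$-form $\psi_1\,dx$, where $dx$ is the Riemannian volume. We fix a compact neighborhood $K'\subset U$ of $K$. We denote by $\ml{F}$ the Fr\'echet space of smooth functions supported in $K'$, and we set $\IC_-:=\IC\setminus(-\infty,0]$.

\subsection{Gaps in correlation functions}
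A \emph{cutoff} is a measurable function $G(x,t)\in[0,1]$, defined on orbit segments with both ends in $K'$, which equals $1$ on segments contained in $K'$ and $0$ on segments that leave $U$. We set
\[C^G_{\psi_1,\psi_2}(t)=\int_MG(x,t)\,\psi_1(x)\,\psi_2(\varphi^t(x))\,dx.\]
This function is bounded, so its Laplace transform $\hat C^G_{\psi_1,\psi_2}$ is holomorphic for $\re z>0$.

\begin{prop}\label{p:gap}
Suppose that, for some cutoff $G$ and all $\psi_1,\psi_2\in\ml{F}$, the function $\hat C^G_{\psi_1,\psi_2}$ extends meromorphically to $\IC_-$. Then the flow has shortcuts in $(K,U)$.
\end{prop}

Taking $K=U=M$ and $G=1$ gives part (1) of Theorem~\ref{t:shortcuts}.

\begin{proof}
For $\rho>2$, consider the sector
\[O_\rho=\{z:\ 0<|z-1|<\rho,\ |\arg(z-1)|<3\pi/4\},\]
whose closure lies in $\IC_-$. Set $Z=\overline{O_\rho}\cap\{\re z\leq0\}$.

\emph{A uniform bound.} Let $E_m$ be the set of pairs in $\ml{F}^2$ for which $Q\hat C^G_{\psi_1,\psi_2}$ is holomorphic and bounded by $m$ on $O_\rho$, for some monic polynomial $Q$ of degree at most $m$ with zeros in $Z$. These sets cover $\ml{F}^2$, and they are closed by Montel's theorem. By Baire's theorem, one of them contains a product of two $\ml{C}^r$-balls.

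Bilinearity expresses the value at any small pair as a combination of four values in this product. Hence there is a constant $C_\rho$ such that every pair admits a monic polynomial $Q$ of degree at most $4m$, with zeros in $Z$, for which
\begin{equation}\label{e:baire}
|Q\,\hat C^G_{\psi_1,\psi_2}|\leq C_\rho\|\psi_1\|_{\ml{C}^r}\|\psi_2\|_{\ml{C}^r}\quad\text{on }O_\rho.
\end{equation}
These polynomials are uniformly bounded on $O_\rho$, and $|Q(2)|\geq1$.

\emph{Choice of test functions.} Suppose that shortcuts fail for some $\alpha<\beta$. Then there are segments $\varphi^{[0,t_j]}(x_j)\subset K$, with $t_j\geq j^2$, that have no shortcut with precision $\delta_j=e^{-t_j/j}$. Take bump functions $0\leq\psi_1^j,\psi_2^j\leq1$, supported in the balls of radius $\delta_j$ around $x_j$ and $\varphi^{t_j}(x_j)$. We choose them equal to $1$ on the balls of half that radius, with $\ml{C}^r$ norms $O(\delta_j^{-r})$.

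Their correlation $C_j=C^G_{\psi_1^j,\psi_2^j}$ is nonnegative and vanishes on $[\alpha t_j,\beta t_j]$. Set
\[f_j(z)=\int_0^\infty e^{-zt}C_j(\alpha t_j+t)\,dt=e^{\alpha t_jz}\hat C_j(z)-\int_0^{\alpha t_j}e^{z(\alpha t_j-t)}C_j(t)\,dt.\]

\emph{Three estimates.} By Gronwall's lemma, the orbits starting in a ball of radius $\delta_je^{-Ct_j}$ around $x_j$ stay in $K'$ until time $t_j$, and then spend a time at least $\delta_j/C$ in $\{\psi_2^j=1\}$. Thus
\begin{equation}\label{e:lower}
f_j(2)\geq e^{-At_j}
\end{equation}
for $j$ large, with $A$ \emph{independent of} $\rho$. The gap in $C_j$ gives
\begin{equation}\label{e:right}
|f_j(z)|\leq Ce^{-(\beta-\alpha)t_j\re z}\qquad\text{for }\re z\geq1.
\end{equation}
Finally, let $Q_j$ be given by~\eqref{e:baire}. On $O_\rho\cap\{\re z\leq1\}$, the second formula for $f_j$ gives $|Q_jf_j|\leq C_\rho'e^{\alpha t_j}(\delta_j^{-2r}+t_j)$. Together with~\eqref{e:right}, this shows that
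\begin{equation}\label{e:all}
|Q_jf_j|\leq e^{t_j}\quad\text{on }O_\rho,\qquad\text{for }j\text{ large}.
\end{equation}

\emph{Conclusion.} The map $z\mapsto((z-1)/\rho)^{2/3}$ sends $O_\rho$ onto a half-disc, and sends $2$ to $\rho^{-2/3}$. So the arc $\{|z-1|=\rho,\ |\arg(z-1)|\leq\pi/4\}$ has harmonic measure at least $c\rho^{-2/3}$ seen from the point $2$. On this arc, $\re z\geq\rho/\sqrt2$.

Apply the two-constants theorem~\cite[Ch.~4]{Ra} to $Q_jf_j$, using~\eqref{e:right} on the arc and~\eqref{e:all} elsewhere. Divide by $t_j$ and let $j\to\infty$. With~\eqref{e:lower}, we obtain
\[-A\leq1-c'(\beta-\alpha)\rho^{1/3},\]
where $c'>0$ is an absolute constant. This is false for $\rho$ large.
\end{proof}

\subsection{Localization by time changes}
We now prove part (2) of Theorem~\ref{t:shortcuts} by constructing a cutoff to which Proposition~\ref{p:gap} applies.

\subsubsection{A family of weights}
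Since $V\neq0$ on $\partial U$, we can cover $\partial U$ by finitely many flow boxes $\{\varphi^\theta(y):y\in\Sigma_i,\ |\theta|<\eps_i\}$ that are disjoint from $K'$. They may overlap. Choose $\chi_i\in\ml{C}_c^\infty(\Sigma_i,[0,1])$ so that the smaller boxes over $\{\chi_i=1\}$ still cover $\partial U$.

A segment $\varphi^{[0,t]}(x)$ with both ends in $K'$ crosses a box completely each time it meets it. Let $c_1,\dots,c_J$ be the values of the functions $\chi_i$ at all these crossings. We have $J\leq Lt$ for some constant $L>0$. For $s\in\IC$, set
\[G_s(x,t)=\prod_{j=1}^J(1+sc_j).\]
Then $G_{-1}$ is a cutoff. Fix $\psi_1,\psi_2\in\ml{F}$, and set
\[\Gamma_s(z)=\int_0^\infty\!\!\int_Me^{-zt}G_s(x,t)\,\psi_1(x)\,\psi_2(\varphi^t(x))\,dx\,dt.\]
This function is holomorphic in $(s,z)$ for $|s|<2$ and $\re z>L\log3$. We must show that $\Gamma_{-1}$ extends meromorphically to $\IC_-$.

\subsubsection{The case $-1<s<0$}
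Choose $\beta_i\in\ml{C}_c^\infty(-\eps_i,\eps_i)$ nonnegative and of integral $1$. Let $h$ be the sum over the boxes of the functions $-\beta_i(\theta)\log(1+s\chi_i(y))$. It is smooth, nonnegative, and zero on $K'$. Moreover $G_s=e^{-A}$, where $A(x,t)=\int_0^th(\varphi^\tau(x))\,d\tau$. The function
\[\Gamma(z,w)=\int_0^\infty\!\!\int_Me^{-zt-wA(x,t)}\,\psi_1(x)\,\psi_2(\varphi^t(x))\,dx\,dt\]
is holomorphic for $\re z>0$ and $\re w>0$, and $\Gamma_s(z)=\Gamma(z,1)$.

The flow of $V/(1+\eta h)$ runs through the segment $\varphi^{[0,t]}(x)$ in time $t+\eta A(x,t)$. As $h=0$ on $\supp\psi_2$, the Laplace transform of its correlation function is $\Gamma(z,\eta z)$. By hypothesis, this extends meromorphically to $\IC$ for small $\eta>0$. Now set
\[F(\kappa,\zeta)=\Gamma(\zeta/\kappa,\ \zeta\kappa).\]
This function is holomorphic near $\{\re\kappa>0\}\times\{1\}$. For small real $\kappa>0$, the function $F(\kappa,\cdot)$ extends meromorphically to $\IC$: take $\eta=\kappa^2$.

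Apply Lemma~\ref{l:parameter}, with $R=\infty$, on discs that exhaust $\{\re\kappa>0\}$. It shows that $F(\kappa,\cdot)$ extends meromorphically to $\IC$ for every $\kappa$ in this half-plane. By Theorem~\ref{t:rothstein}, $F$ is then a meromorphic function of two variables on $\{\re\kappa>0\}\times\IC$.

The curve $z\mapsto(z^{-1/2},z^{1/2})$, $z\in\IC_-$, lies in this domain. It is not contained in the polar set, since $F$ is holomorphic near $(1,1)$. Hence
\[\Gamma_s(z)=\Gamma(z,1)=F(z^{-1/2},z^{1/2})\]
extends meromorphically to $\IC_-$.

\subsubsection{The end point $s=-1$}
Fix $z_0>L\log3$. The map $z(\zeta)=z_0(1+\zeta)^2/(1-\zeta)^2$ sends the unit disc conformally onto $\IC_-$. The function $\Gamma_s(z(\zeta))$ is holomorphic for $|s|<2$ and $\zeta$ small. For $-1<s<0$, it extends meromorphically to $|\zeta|<1$. Lemma~\ref{l:parameter}, with $I=[-1,0]$ and $R=1$, gives the same for $s=-1$.

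Thus $\Gamma_{-1}$ is meromorphic on $\IC_-$, and Proposition~\ref{p:gap} completes the proof of Theorem~\ref{t:shortcuts}.\qed

\section{Proof of the converse statements}\label{s:converse}

We will repeatedly use the following remark. If the ends of a segment lie on local sections, then the ends of a shortcut can be moved along the flow to these sections. This changes the precision only by a constant factor.

\subsection{The second part of Theorem~\ref{t:surface}}
Suppose that some limit set on $\mathbb{S}^2$ is not a critical element. We show that there are no shortcuts in $(M,M)$, which contradicts Theorem~\ref{t:shortcuts}. After reversing time, we may assume that it is an $\omega$-limit set.

By the Poincar\'e--Bendixson theorem, it is a union of saddles and connections. The orbit meets a transversal to one of these connections along a monotone sequence $w_j=P^j(w_0)\downarrow0$, where $P$ is the increasing first return map. We take $w_0$ small. By Lemma~\ref{l:dulac}, with $s=-\log w$,
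\[-\log P(w)=\nu s+O(1),\qquad\text{return time}=\kappa s+O(1),\]
for some $\nu,\kappa>0$. Since $s_j:=-\log w_j\to\infty$, we have $\nu\geq1$.

Let $t_m(w)$ be the time of the $m$-th return of $w$, and set $t_j=t_j(w_0)$. A shortcut for the segment from $w_0$ to $w_j$ provides $w'$ and $m$ such that
\begin{equation}\label{e:polycycle}
|w'-w_0|+|P^m(w')-w_j|\leq Ce^{-ct_j},\qquad\alpha t_j-1\leq t_m(w')\leq\beta t_j+1.
\end{equation}

Suppose first that $\nu>1$. Then $-\nu^{-m}\log P^m(w)$ converges uniformly to a continuous positive function $\sigma(w)$, and $t_m(w)=\kappa\sigma(w)\nu^m/(\nu-1)+O(m)$. So $t_m(w')/t_j=\nu^{m-j}(1+o(1))$. This contradicts~\eqref{e:polycycle} if we choose $1/\nu<\alpha<\beta<1$.

Suppose now that $\nu=1$. Then $s_{j+1}-s_j$ is bounded and $t_j=\kappa\sum_{i<j}s_i+O(j)$. It follows that
\begin{equation}\label{e:slow}
j=o(t_j),\qquad s_j=O(\sqrt{t_j}),\qquad t_{j+1}\sim t_j.
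\end{equation}
For $j$ large, $P^m(w')$ lies between $w_{m+1}$ and $w_{m-1}$, and $t_m(w')=t_m+O(m)$. Take $\beta=1/2$. Then~\eqref{e:polycycle} gives $t_{m+1}\leq2t_j/3$ and $w_{m+1}-w_j\leq Ce^{-ct_j}$.

Set $w(t)=w_j$ for $t_j\leq t<t_{j+1}$. We have shown that $w(3t/4)-w(t)\leq Ce^{-ct/2}$ for large $t$. Summing this along the times $(4/3)^it$ shows that $w(t)$ decays exponentially. This contradicts~\eqref{e:slow}.\qed

\subsection{Nonhyperbolic critical elements}
Let $\ml{U}$ be as in Theorem~\ref{t:necessary}. Small time changes of a smooth field in $\ml{U}$ remain in $\ml{U}$. So part (2) of Theorem~\ref{t:shortcuts} applies to every smooth field in $\ml{U}$. We will contradict it with $\alpha=1/4$ and $\beta=1/2$.

Suppose that some $Y\in\ml{U}$ has a nonhyperbolic critical element. Its linear part is a limit of nonhyperbolic matrices that are diagonalizable over $\IC$. In suitable coordinates $(v,w)$, such a matrix is $\operatorname{diag}(L_h,L_c)$ with $L_h$ hyperbolic. The block $L_c$ has positive size. It is antisymmetric for an equilibrium, and orthogonal for a closed orbit.

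For an equilibrium, a cutoff at small scale followed by smoothing gives a smooth field in $\ml{U}$ which reads, near the origin,
\[\dot v=L_hv,\qquad\dot w=L_cw-\tfrac12|w|^2w.\]

For a closed orbit $\gamma$, approximate $Y$ in $\ml{C}^1$ by smooth fields $Y_j$. Approximate the $\ml{C}^2$ curve $\gamma$ in $\ml{C}^2$ by smooth closed curves $\gamma_j$. Then $\dot\gamma_j-Y_j\circ\gamma_j$ tends to $0$ in $\ml{C}^1$, and it extends to a smooth vector field that tends to $0$ in $\ml{C}^1$. After adding this field to $Y_j$, the curve $\gamma_j$ is a closed orbit, and its linear return map converges to that of $\gamma$. Lemma~\ref{l:franks} now gives a smooth field in $\ml{U}$ with return map
\[(v,w)\longmapsto\big(L_hv,\ L_cw/\sqrt{1+|w|^2}\big).\]

In the first model, $|w|^{-2}$ increases at unit speed. In the second, it increases by $1$ at each return. Let $U$ be a small neighborhood of the critical element, and let $K\subset U$ be the closure of the forward orbit of a point $(0,w_0)$ with $w_0\neq0$.

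Along the segment of length $t$ starting at this point, $|w|^{-2}=O(t)$. Moving the two ends by $O(e^{-ct})$ therefore changes the values of $|w|^{-2}$ there by $o(1)$. So any segment in $U$ with such ends has length $t+o(1)$ in the first model, and the same number of returns in the second. If $U$ is small, its length exceeds $t/2$. There is no shortcut, and part (1) of Theorem~\ref{t:necessary} follows.

\subsection{Tangencies between closed orbits}
Suppose that a smooth field in $\ml{U}$ has closed orbits $p\neq q$ such that $W^u(p)$ and $W^s(q)$ are not transverse along an orbit $\gamma$. By the previous paragraph, $p$ and $q$ are hyperbolic.

\subsubsection{An affine model}
By Lemma~\ref{l:franks}, an arbitrarily small smooth perturbation makes the return maps linear and diagonalizable over $\IC$:
\[(x,u)\mapsto(L_p^sx,L_p^uu)\ \text{ on }E_p^s\times E_p^u,\qquad(v,y)\mapsto(L_q^sv,L_q^uy)\ \text{ on }E_q^s\times E_q^u.\]
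Let $e^{-a_i}$ and $e^{b_j}$ be the moduli of the eigenvalues of $L_p^s$ and $L_q^u$. In the same perturbation, we multiply all the $a_i$ by a number close to $1$. For almost every such number, we have
\begin{equation}\label{e:dioph}
|Am_1+Bm_2|\geq c|m|^{-2}\qquad\text{for all }m\in\IZ^2\setminus\{0\},
\end{equation}
whenever $A\neq0$ is a combination of the $a_i$ and $B\neq0$ is a combination of the $b_j$, with coefficients in $\{-1,0,1\}$.

A small flow box on $\gamma$ meets neither $p\cup q$ nor the rest of $\gamma$. Compact pieces of invariant manifolds depend continuously on the field. So Lemma~\ref{l:tangency} restores the nontransverse intersection, and we still call its orbit $\gamma$.

This orbit passes through a point $(0,u_0)$ of the section at $p$, and later through a point $(v_0,0)$ of the section at $q$. By Lemma~\ref{l:franks} again, we can replace the transition between these points by its affine part
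\[(x,u_0+u)\longmapsto(v_0,0)+\Phi(x,u),\]
where $\Phi$ is a linear isomorphism. The resulting field is smooth and belongs to $\ml{U}$.

Nontransversality means that the quotient
\[\ml{N}=(E_q^s\times E_q^u)\big/\big(\Phi(E_p^u)+E_q^s\big)\]
has dimension $d\geq1$. The linear maps $P_1:E_p^s\to\ml{N}$, $x\mapsto[\Phi(x,0)]$, and $P_2:E_q^u\to\ml{N}$, $y\mapsto[(0,y)]$, are both onto. For $m=(m_1,m_2)\in\IN^2$, consider the subspace of codimension $d$
\[Z_m=\big\{(x,y)\in E_p^s\times E_q^u:\ P_1(L_p^s)^{m_1}x=P_2(L_q^u)^{-m_2}y\big\}.\]

\subsubsection{Orbits near the connection}
Take $u_0$ and $v_0$ small. Shrink the sections so that they meet $\gamma$ only at the points $(0,(L_p^u)^{-j}u_0)$ and $((L_q^s)^jv_0,0)$, for $j\geq0$. Let $U$ be a small open neighborhood of $p\cup\gamma\cup q$, and let $K\subset U$ be a compact neighborhood of this set.

A segment in $U$ going from the first section to the second consists of $m_1$ linear returns near $p$, one affine transition, and $m_2$ linear returns near $q$. Its initial coordinate $x$ and its final coordinate $y$ satisfy $(x,y)\in Z_m$.

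Conversely, let $(x,y)\in Z_m$ with $|(x,y)|\leq\eps_0$. The equation
\[\Phi\big((L_p^s)^{m_1}x,\ u\big)=\big(v,\ (L_q^u)^{-m_2}y\big)\]
has a solution $(u,v)$ that tends to $0$ as $m_1,m_2\to\infty$. If $\eps_0$ is small and $m_1,m_2$ are large, the orbit of $(x,(L_p^u)^{-m_1}(u_0+u))$ thus gives a segment in $K$ with data $m$, $x$, $y$. Its length is comparable to $|m|$.

\begin{lemm}\label{l:separation}
There are $c>0$ and a sequence of pairs $m$, with $m_1,m_2\to\infty$, such that for every $m'\neq m$ the distance in the Grassmannian satisfies
\[\operatorname{dist}(Z_m,Z_{m'})\geq c|m-m'|^{-2}.\]
\end{lemm}

\begin{proof}
The Pl\"ucker coordinates of $Z_m$ are the $d\times d$ minors of the matrix
\[\big(P_1(L_p^s)^{m_1},\ -P_2(L_q^u)^{-m_2}\big).\]
Compute them in complex bases of eigenvectors. The minor with column set $I$ has modulus $\mu_Ie^{-\ell_I(m)}$, where $\mu_I\geq0$ does not depend on $m$ and $\ell_I(m)=a_Im_1+b_Im_2$. Here $a_I$ and $b_I$ are the sums of the $a_i$ and of the $b_j$ over the columns in $I$.

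Let $\ell$ be the minimum of the forms $\ell_I$ with $\mu_I\neq0$. It is positive in the open quadrant. It vanishes on both axes, because $P_1$ and $P_2$ are onto. So $\ell$ is not linear, and two distinct forms $\ell_I$ and $\ell_J$ realize the minimum along some ray of the open quadrant. Their difference $Am_1+Bm_2$ vanishes on this ray, so $A\neq0$ and $B\neq0$.

Take integer points $m$ at bounded distance from the ray. The minors $I$ and $J$ are then comparable to the largest one. Hence the logarithm of the modulus of their ratio is a uniformly Lipschitz function on a ball of fixed radius around $Z_m$. At a point $Z_{m'}$ of this ball, it equals a constant minus $Am_1'+Bm_2'$. The lemma follows from~\eqref{e:dioph}.
\end{proof}

\subsubsection{There are no shortcuts}
Take $m$ large as in Lemma~\ref{l:separation}, and consider the segment attached to a point $(x,y)$ of the ball of radius $\eps_0$ in $Z_m$. A shortcut has data $m'$ with $|m'|\leq C|m|$. Return times are almost constant in $U$, so $m'\neq m$. Therefore $(x,y)$ lies within $e^{-c|m|}$ of one of $O(|m|^2)$ subspaces $Z_{m'}$ with $m'\neq m$.

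By Lemma~\ref{l:separation}, each of these subspaces is annihilated by a unit linear form whose restriction to $Z_m$ has norm at least $c|m|^{-2}$. So the points of the ball for which a shortcut exists have measure $O(|m|^4e^{-c|m|})$ in $Z_m$. For $m$ large they do not fill the ball. This contradicts Theorem~\ref{t:shortcuts} and completes the proof of Theorem~\ref{t:necessary}.\qed

\subsection{Proof of Theorem~\ref{t:main}}
Theorems~\ref{t:meddane} and~\ref{t:stability} give $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear. Assume (2). By part (1) of Theorem~\ref{t:necessary} and Theorem~\ref{t:ganwen}, $V$ satisfies Axiom A and has no cycles.

Suppose that the weak unstable manifold of $x_-\in\Lambda_-$ and the weak stable manifold of $x_+\in\Lambda_+$ are not transverse at a point $x$, where $\Lambda_\pm$ are basic sets. These manifolds are transverse at points of a basic set, and there are no cycles. So $\Lambda_-\neq\Lambda_+$ and $x$ is wandering.

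Closed orbits are dense in $\Lambda_\pm$, and compact pieces of invariant manifolds depend continuously on the base point. We thus find closed orbits $p_j\subset\Lambda_-$ and $q_j\subset\Lambda_+$, and pieces of $W^u(p_j)$ and $W^s(q_j)$ that converge in $\ml{C}^1$ to the two given manifolds near $x$. The backward orbits of the first pieces stay close to the union of $\Lambda_-$ and the backward orbit of $x$. So they do not return to a small flow box at $x$. The same holds for the forward orbits of the second pieces.

Lemma~\ref{l:tangency}, with $V_j=V$, then produces smooth fields arbitrarily $\ml{C}^1$-close to $V$ that violate part (2) of Theorem~\ref{t:necessary}. Hence $V$ satisfies the strong transversality condition.\qed

\appendix

\section{Meromorphic continuation with a parameter}

We first recall Rothstein's theorem~\cite{Rot}; see also~\cite[\S4]{JP}.

\begin{theo}[Rothstein]\label{t:rothstein}
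Let $D$ be a disc, and let $\Delta\subset\Delta'$ be concentric discs. Let $f$ be holomorphic on $D\times\Delta$. If $f(\kappa,\cdot)$ extends meromorphically to $\Delta'$ for every $\kappa\in D$, then $f$ extends meromorphically to $D\times\Delta'$.
\end{theo}

The next lemma is of the same classical type. We prove it in the form used above.

\begin{lemm}\label{l:parameter}
Let $D$ be a disc, and let $I\subset D$ be a compact segment not reduced to a point. Let $f$ be holomorphic on $D\times\{|\zeta|<\rho\}$, and let $\rho\leq R\leq\infty$. Suppose that $f(\kappa,\cdot)$ extends meromorphically to $|\zeta|<R$ for every $\kappa\in I$ other than the end points. Then the same holds at the end points. If $R=\infty$, it holds for every $\kappa\in D$.
\end{lemm}

\begin{proof}
Shrinking $D$ and $\rho$, we may assume that $f$ is holomorphic near the closure of its domain. Write $f=\sum_mc_m(\kappa)\zeta^m$, and set
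\[H_{m,p}(\kappa)=\det\big(c_{m+i+j}(\kappa)\big)_{0\leq i,j<p}.\]
Let $R_p(\kappa)$ be the radius of the largest disc centered at $0$ to which $f(\kappa,\cdot)$ extends meromorphically with at most $p$ poles. Hadamard's theorem~\cite{Had} states that
\[\limsup_{m\to\infty}|H_{m,p}|^{1/m}=(R_0\cdots R_{p-1})^{-1}.\]
The radii $R_p$ increase to the radius of meromorphy $R_\infty$. Therefore
\[-\log R_\infty=\lim_{p\to\infty}\limsup_{m\to\infty}u_{m,p},\qquad u_{m,p}:=\frac1{mp}\log|H_{m,p}|.\]
The functions $u_{m,p}$ are subharmonic. By Cauchy's estimates, $u_{m,p}\leq-\log\rho+C_p/m$ on $\overline D$.

Let $J\subset I$ be a compact segment avoiding the end points, and let $\kappa_0\in D\setminus J$. Let $\omega>0$ be the harmonic measure of $J$ in $D\setminus J$, seen from $\kappa_0$. Bound $u_{m,p}(\kappa_0)$ by its boundary average, and apply Fatou's lemma first in $m$ and then in $p$. We get
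\[-\log R_\infty(\kappa_0)\leq-\omega\log R-(1-\omega)\log\rho.\]
If $R=\infty$, this gives $R_\infty(\kappa_0)=\infty$. If $\kappa_0$ is an end point of $I$, let $J$ increase to $I$. Then $\omega\to1$ by Beurling's projection estimate~\cite[\S4.5]{Ra}, and so $R_\infty(\kappa_0)\geq R$.
\end{proof}

\end{document}
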